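# The Gaussian broadcast channel with feedback: sum capacity within a universal constant, and the suboptimality of linear codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $K$-receiver Gaussian broadcast channel with independent noises, private messages and perfect feedback. We give a formula for its sum capacity that is accurate to $3/4$ nat for every $K$ and all signal-to-noise ratios. The gap between the previous upper and lower bounds was unbounded in $K$. We also show that linear feedback does not achieve capacity, already for two symmetric receivers at low SNR. This answers a question of Ardestanizadeh, Minero and Franceschetti and of Belhadj Amor, Steinberg and Wigger.

## 1. Introduction

### 1.1 The problem

Receiver $k\in\{1,\dots,K\}$ observes
$$Y_{k,t}=X_t+Z_{k,t},\qquad Z_{k,t}\sim\mathcal N(0,1/s_k),\qquad s_1\ge\dots\ge s_K>0 .$$
The noises are independent across receivers and time. The messages $\mathbf M=(M_1,\dots,M_K)$ are uniform, mutually independent and independent of the noises. The input $X_t$ is a function of $\mathbf M$ and of all past outputs, subject to $\frac1n\sum_{t\le n}\mathbb E X_t^2\le1$. Receiver $k$ must decode $M_k$, of rate $R_k$, from $Y_k^n$ with vanishing error probability.

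Rates are in nats, and $\gamma(x)=\frac12\ln(1+x)$. Let $C_\Sigma$ be the sum capacity. Without feedback it would be $\gamma(s_1)$.

A code is a *linear-feedback code* if $X_t$ is an arbitrary function of $\mathbf M$ plus a fixed linear combination of past outputs. Its decoders are arbitrary. Let $C_{\rm lin}$ be the best sum rate of such codes.

### 1.2 Best previous results

**Lower bounds.** Ozarow and Leung [2] showed that feedback enlarges the capacity region. Kramer [3] extended their code to $K$ receivers. Elia [4] and Ardestanizadeh, Minero and Franceschetti [5] improved these codes, obtaining the "LQG code".

Belhadj Amor, Steinberg and Wigger [6] proved that for equal SNRs $s_k=s$ the LQG code attains $C_{\rm lin}$. They also proved that $C_{\rm lin}$ equals the linear-feedback sum capacity of the unit-noise Gaussian multiple access channel with total power $s$. A sender of power $P_k$ on that channel has rate at most $\gamma(P_k)\le P_k/2$. Hence
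$$C_{\rm lin}\le s/2\qquad\text{when all }s_k=s. \tag{1}$$

Both [5] and [6] leave open whether $C_\Sigma=C_{\rm lin}$. The nonlinear schemes surveyed in [6] do not beat the linear ones. Learned nonlinear codes give gains at finite blocklength [7], which does not decide the capacity question.

**Upper bounds.** The cut-set bound is $C_\Sigma\le\gamma(\sum_ks_k)$. It is asymptotically tight at high SNR for $K=2$ [8], and for fixed $K$ with equal SNRs [5].

To my knowledge, the best general bound is the one obtained by the Ozarow–Leung argument [2], [3]. Each receiver is given the outputs of all earlier receivers in some order. The channel is then physically degraded, so feedback does not help [9]. For equal SNRs, this bound admits the equal-rate point with sum $R$ whenever
$$(e^{2R/K}-1)\sum_{k=1}^K \frac{e^{2(k-1)R/K}}{k}\le s .$$
For fixed $R$ the left side is $O((\ln K)/K)$. So at every fixed $s$ the known upper bound tends to infinity with $K$, while the known lower bound stays below $s/2$.

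### 1.3 New results

**Theorem 1 (outer bound).** For every achievable rate vector, every $A\subseteq\{1,\dots,K\}$ and every $\tau>0$,
$$\sum_kR_k\le\gamma\Big(\tau+\sum_{k\in A}s_k\Big)+\frac1\tau\sum_{k\notin A}s_kR_k. \tag{2}$$
In particular,
$$\sum_kR_k\le\gamma\Big(\sum_ks_k\min\{1,2R_k\}\Big)+\frac12, \tag{3}$$
and $C_\Sigma\le\ln(1+2s_1)\le4\gamma(s_1)$ for every $K$.

**Theorem 2 (sum capacity).** Let $L=1+\lceil\ln(1+s_1)\rceil$ and $S=s_1+\dots+s_{\min\{K,L\}}$. Then
$$\gamma(S)-\tfrac34\le C_{\rm lin}\le C_\Sigma\le\gamma(S)+\tfrac34 .$$

Thus, up to a constant, feedback pools the SNRs of the $L$ strongest receivers and of no others. For equal SNRs, $\sup_KC_\Sigma=\frac12\ln s+\frac12\ln\ln s+O(1)$ as $s\to\infty$.

**Theorem 3 (capacity region, equal SNRs).** Let all $s_k=s$. For every nonnegative vector $(R_k)$ satisfying (3), there is $(R'_k)$ in the capacity region with $R_k'\le R_k$ and $\sum_k(R_k-R'_k)\le3/2$.

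The gap in Theorem 3 is a total over all receivers.

**Theorem 4 (linear feedback is suboptimal).** Let $K\ge2$ and all $s_k=s$. Then
$$\liminf_{s\to0}\frac{C_\Sigma}{s}\ge4-2\sqrt3=0.5358\ldots$$
By (1), $C_\Sigma>C_{\rm lin}$ for all sufficiently small $s$.

In terms of energy per bit, linear feedback cannot go below $E_b/N_0=-1.59$ dB, whereas Theorem 4 reaches $-1.89$ dB. By Theorem 1, no number of receivers allows a value below $-7.62$ dB.

### 1.4 Relation to earlier work

Our results are related to the work of Belhadj Amor, Perlaza, Krikidis and Poor [1] on energy transmission over multiple access channels. Their key idea is that feedback correlates signals carrying independent messages, and that the resulting cross term is a source of energy. They measure it at an energy harvester, a passive terminal that has no message and gives no feedback.

Both elements have analogues in our proofs for the broadcast channel. For Theorem 4, we use feedback to correlate two independent signals and turn the cross term into a saving of transmit energy. For Theorem 1, we add a passive terminal and bound all the rates through the energy it receives.

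Exchanging a receiver for an auxiliary one, symbol by symbol, follows Gohari and Nair [10]. Lemma 5 extends an argument of Liu and Özgür [11] for the relay channel, which builds on a method of Liu, van Handel and Verdú. The linear code of Section 3 is a variant of those in [3], [5]. Using overheard signals to serve two receivers at once is familiar from erasure channels and channels with delayed state information [12].

## 2. Proof of Theorem 1

We use Borell's reverse hypercontractive inequality [13] (see also [11]) in the following form. Let $0<\delta<1$. Let $Q\sim\mathcal N(0,\delta N)$ and $Q'\sim\mathcal N(0,(1-\delta)N)$ be independent. Then every measurable $f:\mathbb R\to[0,1]$ satisfies
$$\ln\mathbb E\big[f(Q+Q')^{1-\delta}\big]\le(1-\delta)\,\mathbb E\ln\mathbb E\big[f(Q+Q')\mid Q\big]. \tag{4}$$

The next lemma bounds the cost of replacing a noise that may depend on everything else by a smaller, independent noise.

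**Lemma 5.** Let $(M,X,U)$ be a function of a random vector $G$, with $M$ finite-valued and $X$ real. Let $Z\sim\mathcal N(0,N)$ have any joint law with $G$. Let $Q\sim\mathcal N(0,\delta N)$ be independent of $(G,Z)$, where $0<\delta<1$. Then
$$(1-\delta)\big[H(M\mid U,X+Q)-H(M\mid U,X+Z)\big]\le I(G;Z).$$

*Proof.* With $Q'$ as in (4), put
$$g(m|u,y)=\Pr(M=m\mid U=u,X+Z=y),\qquad \tilde g(m|u,v)=\mathbb E\,g(m|u,v+Q').$$
Both are probability distributions in $m$.

Recall the variational inequality $\int\phi\,d\nu\le D(\nu\|\mu)+\ln\int e^\phi d\mu$. Condition on $G$, and set $f(z)=g(M|U,X+z)$. Take $\nu=P_{Z|G}$, $\mu=\mathcal N(0,N)$ and $\phi=(1-\delta)\ln f$, and bound the last term by (4). This gives
$$(1-\delta)\,\mathbb E[\ln g(M|U,X+Z)\mid G]\le D(P_{Z|G}\|P_Z)+(1-\delta)\,\mathbb E[\ln\tilde g(M|U,X+Q)\mid G].$$

Now average over $G$. The left side becomes $-(1-\delta)H(M|U,X+Z)$, and the divergence becomes $I(G;Z)$. Finally, $\mathbb E\ln\tilde g(M|U,X+Q)\le-H(M|U,X+Q)$, since cross-entropy is at least entropy. ∎

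Fix a sequence of reliable codes, and let $B$ be the complement of $A$. Add a passive terminal with output
$$V_t=X_t+Q_t,$$
where the $Q_t$ are i.i.d. $\mathcal N(0,1/\tau)$ and independent of the messages and all channel noises. This output is not fed back. Define
$$W=(Y_A^n,V^n),\qquad D_k=\sum_{t=1}^nI(\mathbf M,Z_B^{t-1},W;\,Z_{k,t})\quad(k\in B).$$

**Step 1: individual rates.** For $k\in A$, Fano's inequality gives
$$nR_k\le I(M_k;W)+o(n). \tag{5}$$
We claim that for $k\in B$,
$$(1-s_k/\tau)\,nR_k\le I(M_k;W)+D_k+o(n). \tag{6}$$
This is trivial if $s_k\ge\tau$. Otherwise let $\delta=s_k/\tau$ and
$$H_t=H(M_k\mid Y_A^n,Y_k^t,V_{t+1}^n),\qquad 0\le t\le n .$$
Then $H_0=H(M_k|W)$, and $H_n=o(n)$ by Fano's inequality.

Apply Lemma 5 to $M_k$, $X_t$, $Z_{k,t}$ and $Q_t$, with
$$U=(Y_A^n,Y_k^{t-1},V_{t+1}^n),\qquad G=(\mathbf M,Z_B^{t-1},Y_A^n,V_{t+1}^n).$$
The hypotheses hold for the following reasons.

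- By induction on time, $(\mathbf M,Z_B^{t-1},Y_A^{t-1})$ determines $X^t$ and $Y_B^{t-1}$. So $G$ determines $(M_k,X_t,U)$.
- $Q_t$ has variance $\delta/s_k$. It is independent of $(G,Z_{k,t})$ because $V_t$ is not fed back.

Therefore
$$(1-\delta)(H_{t-1}-H_t)\le I(G;Z_{k,t})\le I(\mathbf M,Z_B^{t-1},W;Z_{k,t}).$$
Summing over $t$ gives $(1-\delta)H(M_k|W)\le D_k+o(n)$. Adding $(1-\delta)I(M_k;W)\le I(M_k;W)$ proves (6).

**Step 2: adding the bounds.** For independent variables $\xi_k$ and any $T$, we have $\sum_kI(\xi_k;T)\le I((\xi_k)_k;T)$. Applied to the messages, this gives
$$\sum_kI(M_k;W)\le I(\mathbf M;W).$$
Apply it also to the noises $(Z_{k,t})_{k\in B}$, which are jointly independent of $(\mathbf M,Z_B^{t-1})$:
$$\sum_{k\in B}D_k\le\sum_tI(\mathbf M,Z_B^{t-1},W;Z_{B,t})=\sum_tI(W;Z_{B,t}\mid\mathbf M,Z_B^{t-1})=I(W;Z_B^n\mid\mathbf M).$$
Summing (5) and (6) over the receivers now yields
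$$n\Big(\sum_kR_k-\frac1\tau\sum_{k\in B}s_kR_k\Big)\le I(\mathbf M,Z_B^n;W)+o(n). \tag{7}$$

**Step 3: the energy bound.** Write $W_t=(Y_{A,t},V_t)$ and $\sigma=\tau+\sum_{k\in A}s_k$. The tuple $(\mathbf M,Z_B^n,W^{t-1})$ determines $X_t$ and is independent of $(Z_{A,t},Q_t)$. Hence
$$I(\mathbf M,Z_B^n;W)\le\sum_tI(X_t;W_t)\le\sum_t\gamma(\sigma\,\mathbb EX_t^2)\le n\gamma(\sigma).$$
Together with (7), this proves (2).

For (3), take $A=\{k:R_k\ge\frac12\}$ and $\tau=2\sum_{k\notin A}s_kR_k$. If this sum is zero, let $\tau\downarrow0$ instead.

For the last claim, take $A=\emptyset$ and $\tau=2s_1$. This gives $C_\Sigma\le\gamma(2s_1)+C_\Sigma/2$. ∎

## 3. A linear code for arbitrary SNRs

**Lemma 6.** Let $m_k\ge0$ be integers with sum $L\ge1$, and let $r>0$. Put
$$\Pi=\frac{e^{2Lr}-1}{1-e^{-2r}}\cdot\frac1{L^2}\sum_k\frac{m_k^2}{s_k}.$$
Linear-feedback codes approach the rates $R_k=m_kr$ with limiting average power at most $\Pi$.

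*Proof.* Combine two real channel uses into one complex use, scaled by $1/\sqrt2$. Power is then measured by $\mathbb E|X_t|^2$, and $\mathbb E|Z_{k,t}|^2=1/s_k$.

Assign each index $j\in\{1,\dots,L\}$ to a receiver $k(j)$, so that receiver $k$ gets $m_k$ indices. Index $j$ carries a submessage, encoded as a point $\Theta_j$ of a grid in the unit square. Let $a=e^r$, and let $\omega$ be a primitive $L$-th root of unity. The transmitter computes
$$T_{j,1}=\Theta_j,\qquad T_{j,t+1}=a\omega^jT_{j,t}+Y_{k(j),t},\qquad F_{i,t}=\frac1L\sum_j\omega^{ij}T_{j,t},$$
and sends $X_t=-aF_{1,t}$.

Put $\xi_{i,t}=\frac1L\sum_j\omega^{ij}Z_{k(j),t}$. Since $F_{L+1,t}=F_{1,t}$, the recursion becomes
$$F_{i,t+1}=aF_{i+1,t}+\xi_{i,t}\quad(1\le i<L),\qquad F_{L,t+1}=\xi_{L,t}.$$
So the second moments of all $F_{i,t}$, and hence of all $T_{j,t}$, are bounded uniformly in $t$ and in the grid. Moreover,
$$X_t=-\sum_{i=1}^La^i\xi_{i,t-i}\qquad(t>L). \tag{8}$$
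The terms of (8) are independent, and $\mathbb E|\xi_{i,t}|^2\le L^{-2}\sum_km_k^2/s_k$. Thus $\mathbb E|X_t|^2\le\Pi$ for $t>L$.

After $n$ complex uses, receiver $k(j)$ can compute $T_{j,n+1}-(a\omega^j)^n\Theta_j$ from its own outputs. It therefore knows $\Theta_j$ with mean squared error $O(e^{-2nr})$. By Chebyshev's inequality, a grid of spacing $e^{-nr'}$ is decoded reliably for every $r'<r$. Such a grid has rate $r'$ per real use. ∎

## 4. Proofs of Theorems 2 and 3

### Proof of Theorem 2

Let $\ell=\ln(1+s_1)$, so that $L=1+\lceil\ell\rceil$.

*Upper bound.* Take an achievable vector. Put $x=2\sum_kR_k$ and $\theta=\max\{1,x/L\}$. The weights $\min\{1,2R_k\}/\theta$ lie in $[0,1]$ and sum to at most $L$. So (3) gives
$$\sum_kR_k\le\gamma(\theta S)+\tfrac12\le\gamma(S)+\tfrac12\ln\theta+\tfrac12 .$$
If $x>L$, then (3) also gives
$$x\le1+\ln(1+s_1x)\le1+\ell+\ln x\le L+x/e .$$
Hence $\theta\le e/(e-1)$ in all cases. The bound follows from $\frac12+\frac12\ln\frac e{e-1}<0.73$.

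*Lower bound.* Serving only receiver 1 shows that $C_{\rm lin}\ge\gamma(s_1)=\ell/2$. If $\ell\le3$, then $S\le4s_1$, so $C_{\rm lin}\ge\gamma(S)-\ln2$. Assume from now on that $\ell>3$. Then $\ell/L>3/5$.

Partition $[0,L)$ into intervals of lengths $x_k=Ls_k/S$, for $k\le\min\{K,L\}$. Let $m_k$ count the points of a uniformly shifted integer lattice in the $k$-th interval. Then $\sum_km_k=L$, $\mathbb Em_k=x_k$ and $\operatorname{Var}m_k\le x_k$. Therefore
$$\mathbb E\sum_k\frac{m_k^2}{s_k}\le\sum_k\frac{x_k^2+x_k}{s_k}\le\frac{2L^2}S .$$
Fix integers $m_k$ that satisfy this bound. By Lemma 6 with $r=R/L$, we have $C_{\rm lin}\ge R$ whenever
$$e^{2R}-1<\tfrac S2\,(1-e^{-2R/L}).$$
This is an open condition on $R$, so it fails at $R=C_{\rm lin}$. Since $2C_{\rm lin}/L\ge\ell/L>3/5$,
$$e^{2C_{\rm lin}}-1\ge\tfrac S2(1-e^{-3/5})\ge0.225\,S .$$
Thus $C_{\rm lin}\ge\gamma(S)+\frac12\ln0.225>\gamma(S)-\frac34$. ∎

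### Proof of Theorem 3

Put $R=\sum_kR_k$ and $\nu=\sum_k\min\{1,2R_k\}$. Condition (3) says that $R\le\gamma(\nu s)+\frac12$.

If $\nu<7$, then $R\le\gamma(s)+\frac12\ln7+\frac12<\gamma(s)+\frac32$. Time division achieves every vector of sum at most $\gamma(s)$, which settles this case.

Now let $\nu\ge7$, and in this proof set $L=\lfloor\nu\rfloor-2$. Then $5\le L\le K$ and $\nu\le1.6L$. Since $L+2\le\nu\le2R$, condition (3) gives $e^L\le(1+\nu s)/e$.

Apply Lemma 6 with $r=\frac12$ to any $L$ receivers, one index each. The power needed is at most
$$\Pi=\frac{e^L-1}{Ls(1-1/e)}<\frac{\nu}{L(e-1)}<1 .$$

Use the remaining power to superimpose a Gaussian codeword that every receiver will decode. The transmitter subtracts this codeword from the feedback, so the inner code runs independently of it. By (8), after a bounded initial segment, the inner signal plus the noise is a stationary, finitely dependent Gaussian sequence of power at most $\Pi+1/s$.

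Gaussian codebooks of power $P$ with nearest-neighbour decoding achieve $\gamma(P/N)$ against any independent additive noise whose empirical power converges to $N$ [14]. So every receiver can decode and remove the codeword at rates approaching
$$R_0=\tfrac12\ln\frac{1+s}{1+s\Pi}.$$
Since $L\ge5$, we have $1+s\Pi\le1.62\,e^L/L$. Hence
$$\frac L2+R_0\ge\frac12\ln\frac{L(1+s)}{1.62}\ge\gamma(\nu s)-\frac12\ln(1.6\cdot1.62)\ge R-1 .$$

The vector $\pi_k=(L/\nu)\min\{1,2R_k\}$ lies in $[0,1]^K$ and has integer sum $L$. It is therefore a convex combination of indicator vectors of $L$-element sets. Time-sharing among these sets gives receiver $k$ the inner rate $\pi_k/2\le R_k$.

The rate $R_0$ can be divided arbitrarily among the receivers. So we obtain rates $R'_k\le R_k$ with $\sum_kR'_k=\min\{R,\,L/2+R_0\}\ge R-1$. ∎

## 5. Proof of Theorem 4

It suffices to serve two receivers. Rescale so that the noises have variance 1 and the power constraint is $s$.

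We run two independent Schalkwijk–Kailath recursions [15]. In every other step, each receiver uses what it has overheard to choose the subspace in which it listens. This correlates the two required signals and lowers the energy needed to deliver both.

Fix $p>0$, $c\in(0,1)$ and positive integers $m$ and $J$.

### 5.1 The recursion

Let $\Theta_1,\Theta_2$ be independent $\mathcal N(0,I_m)$ vectors, and initially put $e_k=\Theta_k$. A *step* delivers to receiver $k$ the vector
$$O_k=\sqrt p\,e_k+N_k\qquad(k=1,2), \tag{9}$$
where $N_1,N_2$ are standard normal vectors, independent of each other and of the past. The transmitter learns $O_k$ by feedback and updates
$$e_k\leftarrow\sqrt{1+p}\;e_k-\sqrt{\tfrac p{1+p}}\;O_k=\frac{e_k-\sqrt p\,N_k}{\sqrt{1+p}}. \tag{10}$$
Thus $e_k$ remains standard normal.

After $2J$ steps, $e_k=(1+p)^J(\Theta_k-\hat\Theta_k)$, where $\hat\Theta_k$ is a linear function of the vectors $O_k$. The mean squared error per coordinate is $(1+p)^{-2J}$. The Gaussian rate-distortion bound gives
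$$I(\Theta_1;\hat\Theta_1)+I(\Theta_2;\hat\Theta_2)\ge2mJ\ln(1+p). \tag{11}$$

The protocol has $J$ rounds. Each round consists of a *separate step* followed by a *joint step*.

### 5.2 The separate step

Send $\sqrt p\,e_1$ and then $\sqrt p\,e_2$, using $2m$ channel uses. This implements (9) with expected energy $2mp$.

In addition, receiver $3-k$ overhears $\sqrt p\,e_k+N'_k$, with a fresh standard normal noise $N_k'$. Let $u_k$ be the linear minimum mean squared error estimate of the current $e_k$ from all such overheard vectors so far. Put $w_k=u_k/|u_k|$, which is well defined almost surely after the first step.

Receiver 1 knows $w_2$, and receiver 2 knows $w_1$. By feedback, the transmitter knows both.

### 5.3 The joint step

Use $m^2+m$ channel uses, and view the input as a pair $(X,x)\in\mathbb R^{m\times m}\times\mathbb R^m$. Define
$$\Lambda_1(X,x)=Xw_2,\qquad\Lambda_2(X,x)=c\,X^{\mathsf T}w_1+\sqrt{1-c^2}\;x .$$
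Receiver $k$ knows the linear map $\Lambda_k$ and applies it to its received block. Direct computation gives
$$\Lambda_1\Lambda_1^{\mathsf T}=\Lambda_2\Lambda_2^{\mathsf T}=I_m,\qquad\Lambda_1\Lambda_2^{\mathsf T}=c\,w_1w_2^{\mathsf T}. \tag{12}$$

Let $\Gamma$ be the $2m\times2m$ Gram matrix with these blocks. On the span of $(w_1,0)$ and $(0,w_2)$ it acts as $\begin{pmatrix}1&c\\c&1\end{pmatrix}$. On the orthogonal complement it is the identity. In particular, it is invertible.

The transmitter sends the input of least norm that satisfies $\Lambda_k(X,x)=\sqrt p\,e_k$ for both $k$. With $e=(e_1,e_2)$ and $a_k=\langle w_k,e_k\rangle$, its energy is
$$p\,e^{\mathsf T}\Gamma^{-1}e=p\Big(|e_1|^2+|e_2|^2+\frac{c^2(a_1^2+a_2^2)-2c\,a_1a_2}{1-c^2}\Big). \tag{13}$$

The maps $\Lambda_k$ are determined by the past and have orthonormal rows, by (12). Conditionally on the past, the two projected noises are therefore independent standard normal vectors. So the joint step also implements (9) exactly. Nothing overheard during a joint step is used.

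### 5.4 The energy saving

By the preceding paragraph, $\Theta_1$, $\Theta_2$ and all the vectors $N_k$, $N_k'$ are i.i.d. standard normal. The pair $(e_k,u_k)$ is a fixed coordinatewise linear function of those with index $k$. This has two consequences.

- The pairs $(e_1,u_1)$ and $(e_2,u_2)$ are independent and identically distributed.
- For some deterministic $\rho$, the vectors $u_k\sim\mathcal N(0,\rho I_m)$ and $e_k-u_k\sim\mathcal N(0,(1-\rho)I_m)$ are independent.

Since $a_k=|u_k|+\langle w_k,e_k-u_k\rangle$, we get
$$\mathbb Ea_k^2=m\rho+1-\rho,\qquad\mathbb E[a_1a_2]=(\mathbb E|u_1|)^2=m\rho+o(m)\quad(m\to\infty).$$
By (13), a joint step has expected energy
$$mp\Big(2-\frac{2c}{1+c}\,\rho\Big)+o(m). \tag{14}$$

It remains to track $\rho$. An overheard vector changes the error variance $1-\rho$ to $(1-\rho)/(1+p(1-\rho))$. Each update (10) divides $\rho$ by $1+p$. So the value $\rho_j$ after round $j$ satisfies $\rho_0=0$ and
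$$\rho_{j+1}=\frac1{(1+p)^2}\Big(1-\frac{1-\rho_j}{1+p(1-\rho_j)}\Big).$$
This recursion does not involve $m$ or $c$. The value of $\rho$ used in the joint step of round $j$ is $(1+p)\rho_j\ge\rho_j$.

The right side of the recursion is a continuous increasing map of $[0,1]$ into itself. Hence $\rho_j$ increases to a fixed point $\rho(p)$, which solves
$$(2+p)\rho=\frac{(1-\rho)^2}{1+p(1-\rho)}.$$
As $p\to0$, $\rho(p)$ tends to the unique root of $2\rho=(1-\rho)^2$ in $[0,1]$, namely $2-\sqrt3$.

Let $\mathcal E$ be the expected energy of the whole protocol, and let $\mathcal I=2mJ\ln(1+p)$ be the bound in (11). By (14),
$$\mathcal E\le mp\Big(4J-\frac{2c}{1+c}\sum_{j=1}^J\rho_j\Big)+o(m).$$
Let $m\to\infty$, then $J\to\infty$, then $c\to1$, and finally $p\to0$. This gives
$$\sup_{p,c,J,m}\frac{\mathcal I}{\mathcal E}\ge\frac2{4-(2-\sqrt3)}=4-2\sqrt3. \tag{15}$$

### 5.5 From the protocol to a code

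Fix the parameters and the linear coefficients that define $u_k$. The protocol then has a fixed finite length and can be run on arbitrary input vectors $\theta_1,\theta_2$. Equation (9) still holds. Hence $\theta_k\mapsto\hat\Theta_k$ is a fixed Gaussian channel that does not depend on the other input. Repeated runs are memoryless.

Encode $M_1$ and $M_2$ over many runs, using independent random codebooks with i.i.d. $\mathcal N(0,I_m)$ symbols. By (11) and the channel coding theorem, every total rate below $\mathcal I$ per run is achieved with error probability tending to zero on average over the codebooks.

The energy per run, averaged over the codebooks, is $\mathcal E$. Fix $\varepsilon>0$. By Markov's inequality, the codebooks have expected energy at most $(1+\varepsilon)\mathcal E$ per run with probability at least $\varepsilon/(1+\varepsilon)$. So there are deterministic codebooks that meet this energy bound and have vanishing error probability.

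For all small enough $s$, append idle channel uses until the energy bound corresponds to average power $s$. This gives
$$C_\Sigma\ge \frac{s\,\mathcal I}{(1+\varepsilon)\mathcal E}.$$
Since $\varepsilon$ and the parameters were arbitrary, (15) proves Theorem 4. ∎

## 6. What remains open

The exact capacity is not determined here, and the constants have not been optimized. For small $K$ the Ozarow–Leung bound can be tighter than Theorem 1. Theorem 4 does not decide whether linear feedback is suboptimal at every SNR. For unequal SNRs, the constant-gap result covers the sum capacity but not the whole region.
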